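\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\title{\bf A short proof of the maximality of the
Giulietti--Korchm\'aros curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\K{\mathbb K}
\def\PG{{\rm PG}}
\def\PGL{{\rm PGL}}
\def\fn{{\mathbb F}_{n}}
\def\fns{{\mathbb F}_{n^2}}
\def\fq{{\mathbb F}_{q}}
\def\fqq{{\mathbb F}_{q^2}}
\newcommand{\ha}{{\textstyle\frac{1}{2}}}

\begin{document}
\maketitle

\begin{abstract}
The rational points of the Giulietti--Korchm\'aros curve are listed by
linear algebra over a subfield. This gives a short proof of its
maximality, which also applies to the Garcia--G\"uneri--Stichtenoth
curves.
\end{abstract}

\section{Introduction}

For a prime power $q$, a projective, geometrically irreducible,
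non-singular curve of genus $g$ over $\fqq$ is called $\fqq$-maximal if
it has exactly $q^2+1+2gq$ rational points, the most that the
Hasse--Weil bound allows. The standard example is the Hermitian curve
$\cH_q$ with equation $X^q+X=Y^{q+1}$. It has genus $\ha\,q(q-1)$ and
$q^3+1$ rational points.

Giulietti and Korchm\'aros \cite{GK} found, for each $q=n^3$, an
$\fqq$-maximal curve $\cX$ which is not $\fqq$-covered by $\cH_q$ when
$q>8$. Their main theorem, the maximality of $\cX$, has been proved in
several ways, most of them valid for a larger family of curves.
\begin{itemize}
\item[(A)] In \cite{GK}, a polynomial identity places $\cX$ on a
Hermitian surface, and the embedding theorem of Korchm\'aros and Torres
\cite{KT} is applied.
\item[(B)] Garcia, G\"uneri and Stichtenoth \cite{GGS} count points,
starting from the maximality of a plane quotient of $\cX$, for which
see \cite{GS,ABQ}. See also Garcia's note \cite{Ga}.
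\item[(C)] Duursma \cite{Du} shows that every Frobenius eigenvalue is
$-q$.
\item[(D)] Beelen and Montanucci \cite{BM} follow the split places
through a tower of subfields.
\item[(E)] Ma and Wang \cite[Section 2]{MW} count the split places of a
cyclic cover of the projective line of degree $q+1$.
\end{itemize}
Moreover, Skabelund \cite[Section 5]{Sk} observes that, given the
maximality of $\cH_n$ over ${\mathbb F}_{n^6}$, the theorem amounts to
a splitting property of the cover $\cX\to\cH_n$.

In this note the two equations of $\cX$ are solved over $\fqq$
directly. Put $m=n^2-n+1$. The key fact is that the $m$-th powers in
$\fqq$ are the products of an element of $\fns$ and an element of
$\fq$. Hence the equation $Z^m=Y^{n^2}-Y$ reduces to $n+1$ linear
conditions on $Y$, each of which is solved by writing $Y$ in a suitable
basis. The equation $X^n+X=Y^{n+1}$ then imposes no further condition.
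The count is exact, so that not even the Hasse--Weil bound is needed.
No embedding theorem, zeta function or auxiliary maximal curve enters.
Apart from the Jacobian criterion, the only geometry used is the
textbook description of non-singular complete intersections.

The closest earlier argument appears to be (E).\footnote{The full texts
of \cite{ABQ,Du,Ga,GGS,GS} were not consulted. The descriptions in (B)
and (C) rely on the summary given in \cite{Du}.} There too the split
values lie on sublines of order $q$, namely the solution sets of
$a^q=M(a)$ with $M\in\PGL(2,n)$ of trace zero. That proof uses a
transformation law under $\PGL(2,n)$, an enumeration of these sublines
and of their intersections, a separate study of the ramified places,
the Hasse--Weil bound, and a birational identification of the cover
with $\cX$. None of these steps is required here.

Some ingredients below are known. The equations (\ref{model}) are those
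of \cite[Remark 2.1]{GGS}. The cosets of $\fq^*$ in the group of $m$-th
powers occur in \cite[Section 5]{Sk}, where the maximality of $\cX$ is
assumed. The substitution in Lemma \ref{xlemma} comes from the usual
automorphisms of $\cH_n$ fixing its infinite point.

The whole proof is in Section \ref{const}. Section \ref{cover} recalls
how the non-covering property follows, and Section \ref{odd} obtains
the theorem of \cite{GGS} from the same count.

\section{Construction and maximality}\label{const}

Fix a power $n$ of an arbitrary prime $p$, and put
$$q=n^3,\qquad m=\frac{q+1}{n+1}=n^2-n+1.$$
Let $\K$ be an algebraic closure of $\fqq$. As $q$ is an odd power of
$n$,
\begin{equation}\label{fields}
\fns\subseteq\fqq,\qquad \fns\cap\fq=\fn.
\end{equation}

The curve $\cX$ of \cite{GK} is the intersection of the two surfaces of
$\PG(3,\K)$, of degrees $n+1$ and $m$, with affine equations
\begin{equation}\label{original}
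X^n+X=Y^{n+1},\qquad Z^m=Yh(X),
\end{equation}
where $h(X)=\sum_{i=0}^n(-1)^{i+1}X^{i(n-1)}$. Summing this geometric
progression gives $h(X)=(X^{n^2}-X)/(X^n+X)=(X^n+X)^{n-1}-1$. Hence the
equations (\ref{original}) generate the same ideal as
\begin{equation}\label{model}
X^n+X=Y^{n+1},\qquad Z^m=Y^{n^2}-Y.
\end{equation}

\begin{theorem}[Giulietti--Korchm\'aros]\label{main}
The curve $\cX$ is $\fqq$-maximal, of genus $g=\ha\,(n^3+1)(n^2-2)+1$.
\end{theorem}

The theorem will follow from three lemmas: one for each equation in
(\ref{model}), and one for the genus.

\begin{lemma}\label{zlemma}
The equation $Z^m=Y^{n^2}-Y$ has exactly $n^2+n(q+1)(q-n)$ solutions
$(y,z)$ over $\fqq$. In each of them, $y=\alpha+\beta s$ for some
$\alpha,\beta\in\fns$ and $s\in\fq$.
\end{lemma}
\begin{proof}
The map $L(y)=y^{n^2}-y$ is $\fns$-linear, has kernel $\fns$, and sends
$\fq$ into itself. In particular, the solutions with $z=0$ are the
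$n^2$ pairs $(y,0)$ with $y\in\fns$.

The map $z\mapsto z^m$ is $m$-to-one from the cyclic group $\fqq^*$
onto its unique subgroup of order $(n+1)(q-1)$. By (\ref{fields}), the
subgroup $\fns^*\fq^*$ has order $(n^2-1)(q-1)/(n-1)$, which is the
same number. So the non-zero $m$-th powers form $n+1$ disjoint cosets
$\beta\fq^*$ with $\beta\in\fns^*$.

Fix such a $\beta$, and choose $\gamma\in\fns\setminus\beta\fn$. By
(\ref{fields}), $\beta,\gamma$ is a basis of $\fqq$ over $\fq$. For
$y=\beta s+\gamma t$ with $s,t\in\fq$,
$$L(y)=\beta L(s)+\gamma L(t).$$
This lies in $\beta\fq^*$ if and only if $L(t)=0$ and $L(s)\neq0$, that
is, $t\in\fn$ and $s\in\fq\setminus\fn$. Thus each of the $n+1$ cosets
gives $n(q-n)$ values of $y$, all of the required form with
$\alpha=\gamma t$, and each such $y$ gives $m$ values of $z$. Since
$(n+1)m=q+1$, the count follows.
\end{proof}

\begin{lemma}\label{xlemma}
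If $y=\alpha+\beta s$ with $\alpha,\beta\in\fns$ and $s\in\fq$, then
$X^n+X=y^{n+1}$ has exactly $n$ solutions in $\fqq$.
\end{lemma}
\begin{proof}
The equation is separable, so it has $n$ solutions in $\K$. Let $x$ be
one of them, and put $w=x-\alpha^n\beta s$. Expanding
$y^{n+1}=(\alpha^n+\beta^ns^n)(\alpha+\beta s)$ gives
$$w^n+w=\alpha^{n+1}+\beta^{n+1}s^{n+1}\in\fq.$$
Therefore $\delta=w^q-w$ satisfies $\delta^n=-\delta$. As $q$ is an odd
power of $n$, also $\delta^q=-\delta$, which reads $w^{q^2}=w$. So $w$,
and with it $x$, lies in $\fqq$.
\end{proof}

For the genus, recall the following classical fact; see
\cite[Exercises II.8.4 and III.5.5, Remark IV.6.4.1]{Ha}. If two
surfaces of degrees $a$ and $b$ in $\PG(3,\K)$ meet transversally, that
is, their equations have independent differentials at every common
point, then their intersection is a non-singular irreducible curve with
$2g-2=ab(a+b-4)$.

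\begin{lemma}\label{glemma}
The curve $\cX$ is non-singular and irreducible over $\K$, and
$2g-2=(q+1)(n^2-2)$. Its only infinite point is $X_\infty=(1,0,0,0)$.
\end{lemma}
\begin{proof}
The Jacobian determinant of $X^n+X-Y^{n+1}$ and $Y^{n^2}-Y-Z^m$ with
respect to $X,Y$ is $-1$. So the surfaces (\ref{original}) meet
transversally at each affine point of $\cX$. In homogeneous coordinates
$(X,Y,Z,T)$ their equations are
$$X^nT+XT^n-Y^{n+1}=0,\qquad
Y\bigl((X^n+XT^{n-1})^{n-1}-T^{n^2-n}\bigr)-Z^m=0.$$
Here $T=0$ forces $Y=Z=0$, which leaves only $X_\infty$. For $X=1$ the
linear terms of the two equations are $T$ and $Y$, so the intersection
is transversal at $X_\infty$ too. The above fact now applies with
$ab=(n+1)m=q+1$ and $a+b-4=n^2-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{zlemma} and \ref{xlemma}, the number of $\fqq$-rational
points of $\cX$, including $X_\infty$, is
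\begin{equation}\label{count}
N=1+n^3+n^2(q+1)(q-n).
\end{equation}
Using $n^3=q$ and Lemma \ref{glemma},
\[
N=(q+1)(1+n^2q-q)=(q+1)^2+q(2g-2)=q^2+1+2gq.\qedhere
\]
\end{proof}

The count has a simple geometric meaning. Regard $\fqq$ as an affine
plane of order $q$, with $\fns$ as a subplane of order $n$. Then an
affine point $(x,y,z)$ of $\cX$ is $\fqq$-rational precisely when $y$
lies on one of the $n^2+n$ lines $\alpha+\beta\fq$ that extend the
lines of the subplane.

\section{$\fqq$-coverings by the Hermitian curve}\label{cover}

The interest of $\cX$ comes from the next result. Both the statement
and the argument are due to Giulietti and Korchm\'aros \cite{GK}, and
are included for completeness.

\begin{proposition}
For $q>8$, there is no non-constant morphism $\cH_q\to\cX$ defined over
$\fqq$.
\end{proposition}
\begin{proof}
Suppose that there is one, of separable degree $d$. Rational points map
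to rational points, and a fibre has at most $d$ points. So
$q^3+1\le dN$, that is,
$$n^6-n^3+1\le d(n^5-n^3+1).$$
This forces $d\ge n+1$. A purely inseparable morphism preserves the
genus, so the Hurwitz formula for the separable part gives
$$(q+1)(q-2)\ge d(q+1)(n^2-2).$$
Hence $n^3-2\ge(n+1)(n^2-2)$. This means $n\le2$, contrary to $q>8$.
\end{proof}

\section{Other odd powers of $n$}\label{odd}

Now let $q=n^k$ with $k\ge3$ odd, and $m=(q+1)/(n+1)$. The proofs of
Lemmas \ref{zlemma} and \ref{xlemma} only use that $q$ is an odd power
of $n$, so both lemmas remain valid. They give the theorem of
\cite{GGS} without recourse to \cite{ABQ}. For $k=3$, the argument
below is also a second derivation of the irreducibility and the genus
of $\cX$.

\begin{theorem}[Garcia--G\"uneri--Stichtenoth]
For every odd $k\ge3$, the affine curve {\rm(\ref{model})} is
irreducible over $\K$, and its non-singular projective model is
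$\fqq$-maximal.
\end{theorem}
\begin{proof}
On $\cH_n$, the function $y^{n^2}-y$ has $n^3$ simple zeros and a
single pole, of order $n^3$. Since $p\nmid m$, adjoining its $m$-th
root gives a geometrically irreducible Kummer cover of degree $m$,
totally ramified at these $n^3+1$ points and unramified elsewhere; see
\cite[Proposition 3.7.3]{St}. By the Hurwitz formula, its genus $g$
satisfies
$$2g-2=m(n^2-n-2)+(m-1)(n^3+1)=(q+1)(n^2-1)-(n^3+1).$$
The affine curve (\ref{model}) is non-singular, since the Jacobian
determinant in Lemma \ref{glemma} is still $-1$. Its non-singular
projective model has one more point, the one over the pole of $y$, and
this point is rational because it is unique. So the number of rational
points is again given by (\ref{count}), and
\[
N=1+n^2q(q+1)-n^3q=(q+1)^2+q(2g-2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABQ} M.~Abd\'on, J.~Bezerra and L.~Quoos, Further examples of
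maximal curves, \emph{J. Pure Appl. Algebra} {\bf 213} (2009),
1192--1196.

\bibitem{BM} P.~Beelen and M.~Montanucci, A new family of maximal
curves, \emph{J. London Math. Soc.} (2) {\bf 98} (2018), 573--592.

\bibitem{Du} I.M.~Duursma, Two-point coordinate rings for GK-curves,
\emph{IEEE Trans. Inform. Theory} {\bf 57} (2011), 593--600.

\bibitem{Ga} A.~Garcia, A note on the Giulietti--Korchmaros maximal
curve, in \emph{Arithmetic, Geometry, Cryptography and Coding Theory},
Contemp. Math. {\bf 487}, Amer. Math. Soc., 2009.

\bibitem{GGS} A.~Garcia, C.~G\"uneri and H.~Stichtenoth, A
generalization of the Giulietti--Korchm\'aros maximal curve,
\emph{Adv. Geom.} {\bf 10} (2010), 427--434.

\bibitem{GS} A.~Garcia and H.~Stichtenoth, A maximal curve which is not
a Galois subcover of the Hermitian curve, \emph{Bull. Braz. Math. Soc.}
{\bf 37} (2006), 139--152.

\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, A new family of maximal
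curves over a finite field, \emph{Math. Ann.} {\bf 343} (2009),
229--245.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
in Mathematics {\bf 52}, Springer, 1977.

\bibitem{KT} G.~Korchm\'aros and F.~Torres, Embedding of a maximal
curve in a Hermitian variety, \emph{Compositio Math.} {\bf 128} (2001),
95--113.

\bibitem{MW} L.~Ma and Y.~Wang, A new family of maximal curves not
covered by the Hermitian curve, arXiv:2609.19546 (2026). Section
numbers refer to the version with this title; the preprint is also
listed as \emph{New maximal elements among maximal curves}.

\bibitem{Sk} D.C.~Skabelund, New maximal curves as ray class fields
over Deligne--Lusztig curves, arXiv:1605.05428 (2016).

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and
Codes}, second edition, Graduate Texts in Mathematics {\bf 254},
Springer, 2009.

\end{thebibliography}

\end{document}
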